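\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Stir}{\mathrm{Stir}}

\begin{document}

\title{Line configurations and the free loop space of the flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
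The \emph{free loop space} $LF$ of a manifold $F$ consists of all maps from the circle to $F$. We compute its rational homology when $F$ is the flag variety of type A, B, or C, in every rank. The Chas--Sullivan ring has an explicit presentation with $3n$ generators and $3n$ relations. In type A it splits additively into $n$ pieces. The $k$-th piece is the cohomology of the variety $X_{n,k}$ of spanning line configurations, tensored with a free graded-commutative algebra. We deduce the Betti numbers of $L(G/H)$ for every connected subgroup $H$ of maximal rank in $G=SU(n)$, $Sp(n)$, or $SO(2n+1)$, and we show that $LF$ has no $p$-torsion for odd primes $p>n$. The superspace coinvariant ring is the first layer of the cohomology of $LF$, so these results extend the Fields Conjectures to all layers. The main tool is a decomposition of symmetric powers into exterior powers by Hankel determinants.
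\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

A \emph{free loop} in a space $F$ is a continuous map $S^1\to F$, and we write $LF$ for the space of free loops. When $F$ is a closed oriented manifold, Chas and Sullivan \cite{CS} made the shifted homology $\HH_\bullet(LF):=H_{\bullet+\dim F}(LF)$ into a graded-commutative ring. For example, by \cite{CJY},
\begin{equation}
\label{sphere}
\HH_\bullet(LS^2;\QQ)=\QQ[x,y]\otimes\wedge\{z\}\,/\,\langle x^2,\,xy,\,xz\rangle,
\end{equation}
where $x,y,z$ have degrees $-2,2,-1$. The sphere $S^2$ is the flag variety $\Fl(2)$. We compute this ring for every flag variety $\Fl(n)$, and find that it is built from ordered set partitions.

Ordered set partitions of $[n]:=\{1,\dots,n\}$ with $k$ blocks index a basis of the ring $R_{n,k}$ of Haglund, Rhoades, and Shimozono \cite{HRS}. Up to a twist, its graded character is the $t=0$ case of the Delta Conjecture. Pawlowski and Rhoades \cite{PR} identified $R_{n,k}$ with the cohomology of
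\[
X_{n,k}:=\{(\ell_1,\dots,\ell_n)\in(\mathbb{P}^{k-1})^n \,:\, \ell_1+\cdots+\ell_n=\CC^k\}.
\]
Rhoades and Wilson \cite{RW1} extended both constructions to $r$-Stirling partitions. The Fields Conjectures predicted that the characters of $R_{n,1},\dots,R_{n,n}$ all occur inside a single object, the \emph{superspace coinvariant ring} $SR_n$. These conjectures were proved in \cite{RW2,MRW}, and type B versions in \cite{B,BR,BCJLR}.

On the topological side, Ziller \cite{Z} described the mod $2$ homology of free loop spaces of compact symmetric spaces, and the Chas--Sullivan rings of spheres and complex projective spaces were found in \cite{CJY}. Burfitt and Grbi\'c \cite{BG1,BG2} took up the case of complete flag varieties and computed integral cohomology in rank two and for $\Fl(4)$. To our knowledge, no formula even for the Betti numbers of $L\Fl(n)$ was known for general $n$. A complex which computes them is classical \cite{VS}, but the first of the infinitely many layers of its cohomology is already $SR_n$.

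We treat types A, B, and C together by means of a parameter $m\in\{1,2\}$. If $m=1$, let $G=SU(n)$ and $W=S_n$. If $m=2$, let $G=Sp(n)$ or $SO(2n+1)$, and let $W$ be the group of signed permutations. Let $T\subset G$ be a maximal torus. The flag variety $F=G/T$ has real dimension $2\ell$, where $\ell=m\binom{n+1}{2}-n$. Throughout, $\FF$ is a field in which $2\cdot n!\neq 0$.

\begin{defn}
\label{rings}
Let $S=\FF[x_1,\dots,x_n]$ and $u_b=x_b^m$. Define $f_1,\dots,f_n\in S$ by
\[
P(t):=(t-u_1)\cdots(t-u_n)=t^n+f_1t^{n-1}+\cdots+f_n .
\]
Let $R:=S/\langle f_1,\dots,f_n\rangle$ be the coinvariant ring. For $0\le k\le n$, let
\[
R_{n,k}:=S/\langle x_1^{mk+m-1},\dots,x_n^{mk+m-1},\ f_n,f_{n-1},\dots,f_{n-k+1}\rangle .
\]
\end{defn}

Borel's theorem says that $R=H^\bullet(F;\FF)$. For $m=1$ the ring $R_{n,k}$ is that of \cite{HRS}, with $R_{n,0}=0$. For $m=2$ it is the ring of Chan and Rhoades \cite{CR}.

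\begin{defn}
\label{loop-ring}
The \emph{loop ring} $\LL_n$ is the quotient of $R[y_1,\dots,y_n]\otimes\wedge\{z_1,\dots,z_n\}$ by the relations
\begin{equation}
\label{relations}
\sum_{i=1}^n x_b^{mi-1}\,y_i=0,\qquad \sum_{i=1}^n x_b^{mi-1}\,z_i=0\qquad(1\le b\le n).
\end{equation}
It is graded by $|x_b|=-2$, $|y_i|=2mi-2$, and $|z_i|=-1-2m(n-i)$. The group $W$ acts on the $x$-variables and fixes the $y_i$ and $z_i$.
\end{defn}

When $m=1$ and $n=2$, the relations force $y_1=z_1=0$ and we recover \eqref{sphere}. Our main result (Theorems~\ref{structure} and~\ref{main}) is that for all $n$ there is a ring isomorphism
\begin{equation}
\HH_\bullet(LF;\QQ)\cong\LL_n,
\end{equation}
and that, up to explicit degree shifts, there is an isomorphism of graded $W$-modules
\begin{equation}
\LL_n\cong\bigoplus_{k=0}^n R_{n,k}\otimes\QQ[y_{k+1},\dots,y_n]\otimes\wedge\{\tau_{k+1},\dots,\tau_n\},\qquad|\tau_i|=2mi-1 .
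\end{equation}
In type A, the Poincar\'e series of the free loop space is therefore
\begin{equation}
\label{poincare-A}
\sum_{i\ge0}\dim H_i(L\Fl(n);\QQ)\,s^i=\sum_{k=1}^n s^{n-k}\,[k]!_{s^2}\,\Stir_{s^2}(n,k)\prod_{i=k+1}^n\frac{1+s^{2i-1}}{1-s^{2i-2}},
\end{equation}
where $\Stir_q(n,k)$ is the $q$-Stirling number. Deleting the products leaves the Hilbert series of $SR_n$. Our proof does not use the Fields Conjectures, and it gives a short new proof of them along the way.

The paper has two further sections. In {\bf Section~\ref{Hankel}} we prove a general theorem which splits symmetric powers into exterior powers, and use it to find the structure of $\LL_n$. In {\bf Section~\ref{Loops}} we identify $\LL_n$ with the Hochschild cohomology of $R$ and with $\HH_\bullet(LF;\QQ)$. We then treat the other homogeneous spaces $G/H$ of positive Euler characteristic, torsion, and superspace.

\section{Hankel determinants and loop rings}
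\label{Hankel}

Let $B$ be a commutative ring, let $\aaa\subseteq B[t]$ be an ideal which contains a monic polynomial of degree $n$, and put $N=B[t]/\aaa$. We begin with the exterior powers of the $B$-module $N$.

Fix $d\ge0$, and let $g(t)=t^d+g_1t^{d-1}+\cdots+g_d$ have indeterminate coefficients. Let $\mathfrak r\subseteq B[g_1,\dots,g_d]$ be the ideal generated by the coefficients of the remainders of all $a\in\aaa$ on division by $g$. Put
\[
B_d:=B[g_1,\dots,g_d]/\mathfrak r,\qquad N_d:=B_d[t]/\langle g\rangle .
\]
Then $N_d$ is free over $B_d$ with basis $1,t,\dots,t^{d-1}$, and there is a natural map $N\to N_d$. The following lemma is a variant of results of Laksov and Thorup \cite{LT}.

\begin{lemma}
\label{divisor}
The induced map $\wedge^d_BN\to\wedge^d_{B_d}N_d=B_d\cdot(1\wedge t\wedge\cdots\wedge t^{d-1})$ is bijective.
\end{lemma}

\begin{proof}
Let $\pi:\wedge^dB[t]\to B[g_1,\dots,g_d]$ send $a_1\wedge\cdots\wedge a_d$ to the determinant of the coefficient matrix of the remainders of $a_1,\dots,a_d$ modulo $g$. Write $g(t)=(t-t_1)\cdots(t-t_d)$, so that $B[g_1,\dots,g_d]$ is the ring of symmetric polynomials in the $t_i$. Then
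\[
\pi(a_1\wedge\cdots\wedge a_d)=\det(a_j(t_i))/\det(t_i^{j-1}).
\]
Thus $\pi$ carries the monomial basis to the basis of Schur polynomials, and is bijective.

It remains to show that $\mathfrak r':=\pi(\aaa\wedge\wedge^{d-1}B[t])$ equals $\mathfrak r$. Multiplication by a symmetric polynomial commutes with antisymmetrization, and $\aaa$ is an ideal, so $\mathfrak r'$ is an ideal. Expanding the determinant of remainders gives $\mathfrak r'\subseteq\mathfrak r$. Conversely, wedging $a\in\aaa$ with all but one of $1,t,\dots,t^{d-1}$ and applying $\pi$ gives, up to sign, each coefficient of the remainder of $a$.
\end{proof}

Now consider the algebra
\[
\AAA_B(N):=\Sym_B(N)\otimes_B\wedge_B(N).
\]
For $a\in N$, write $\langle a\rangle\in\Sym^1N$ and $[a]\in\wedge^1N$ for the two copies of $a$. Give $\wedge^iN\otimes\Sym^jN$ the \emph{bidegree} $(i,j)$, and call $i$ its \emph{exterior degree}. For $l\ge0$, let $D_l$ be the $\Sym(N)$-linear odd derivation with
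\[
D_l[a]=\langle t^la\rangle .
\]
These operators anticommute and square to zero. For a finite set $M$ of nonnegative integers, let $D_M$ be the product of the $D_l$ with $l\in M$, taken in increasing order. In particular,
\[
D_{\{0,\dots,d-1\}}([a_1]\cdots[a_d])=\pm\det\big(\langle t^{i-1}a_j\rangle\big)_{1\le i,j\le d}.
\]
When the $a_j$ are powers of $t$, this is a minor of a Hankel matrix. Such minors are familiar from Hermite reciprocity; see for instance \cite{AFPRW}.

\begin{theorem}
\label{splitting}
The $B$-linear map
\[
\bigoplus_{d\ge0}\ \bigoplus_{M\subseteq\{0,\dots,d-1\}}\wedge^dN\otimes_BB[Y_0,\dots,Y_{d-1}]\longrightarrow\AAA_B(N)
\]
which sends $\omega\otimes h$ in the summand $(d,M)$ to $h(\langle1\rangle,\langle t\rangle,\dots,\langle t^{d-1}\rangle)\cdot D_M\omega$ is bijective.
\end{theorem}

\begin{proof}
Take a nonzero element $(\Phi_{d,M})$ of the source, with image $\Phi$. Choose $d$ minimal such that some $\Phi_{d,M}$ is nonzero. For this $d$, choose $M$ minimal under inclusion with $\Phi_{d,M}\ne0$. Let $M^c=\{0,\dots,d-1\}-M$. We claim that
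\begin{equation}
\label{detect}
D_{M^c}\Phi\neq0,
\end{equation}
which proves injectivity.

Apply the homomorphism $\AAA_B(N)\to\AAA_{B_d}(N_d)$. It commutes with every $D_l$. It kills the summands with $d'>d$, because $N_d$ has rank $d$. The operator $D_{M^c}$ kills the summand $(d,M')$ unless $M'\subseteq M$. By minimality only $\Phi_{d,M}$ contributes, and the image of $D_{M^c}\Phi$ is
\[
\pm\,\overline\Phi\cdot\Delta,\qquad\text{where }\Delta=\det\big(\langle t^{i+j}\rangle\big)_{0\le i,j<d}\in\Sym_{B_d}(N_d)=B_d[Y_0,\dots,Y_{d-1}].
\]
Here $Y_i=\langle t^i\rangle$, and $\overline\Phi\in B_d[Y_0,\dots,Y_{d-1}]$ corresponds to $\Phi_{d,M}$ under Lemma~\ref{divisor}. In particular $\overline\Phi\neq0$. If $d=0$ then $\Delta=1$. Otherwise, setting $Y_0=\cdots=Y_{d-2}=0$ makes the Hankel matrix triangular about its antidiagonal, so that $\Delta$ becomes $\pm Y_{d-1}^d$. A polynomial with a unit coefficient is not a zero divisor. This proves \eqref{detect}.

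We prove surjectivity in three steps.
\begin{itemize}
\item Suppose $B$ is a field and $\dim N=n$. Let $\alpha^i\beta^j$ mark bidegree $(i,j)$. The source and target have Hilbert series
\[
\sum_{d}\binom nd\Big(\frac{\alpha+\beta}{1-\beta}\Big)^d\qquad\text{and}\qquad\Big(\frac{1+\alpha}{1-\beta}\Big)^n .
\]
These agree by the binomial theorem, so the injective map is bijective.
\item Suppose $\aaa$ is generated by one monic polynomial. In each bidegree we have a map of finite free $B$-modules which is compatible with base change. It is onto modulo every maximal ideal by the first step, so it is onto.
\item In general, $N$ is a quotient of a module of the second kind, and surjectivity passes to quotients.\qedhere
\end{itemize}
\end{proof}

\begin{example}
In bidegree $(0,2)$ the theorem says that $\Sym^2N\cong N\oplus\wedge^2N$. The two summands are embedded by $a\mapsto\langle1\rangle\langle a\rangle$ and $a\wedge a'\mapsto\langle a\rangle\langle ta'\rangle-\langle ta\rangle\langle a'\rangle$.
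\end{example}

\begin{corollary}
\label{consequences}
1. As $B$-modules, $\Sym(N)\cong\bigoplus_{d}\wedge^dN\otimes_BB[Y_0,\dots,Y_{d-1}]$, where $\wedge^dN$ lies in $\Sym^dN$.

2. If $\Phi\in\AAA_B(N)$ is nonzero of exterior degree $i$, then $D_{M}\Phi\ne0$ for some $M\subseteq\{0,\dots,n-1\}$ with $|M|=i$.
\end{corollary}

\begin{proof}
Item 1 is the part of Theorem~\ref{splitting} of exterior degree zero. Item 2 follows from \eqref{detect}, since the summand $(d,M)$ has exterior degree $|M^c|$ and vanishes for $d>n$.
\end{proof}

We apply these results to the Jacobian matrix of $f_1,\dots,f_n$. From now on, let
\[
a_b(t):=x_b^{m-1}\frac{P(t)}{t-u_b}=-\frac1m\sum_{i=1}^n\frac{\partial f_i}{\partial x_b}\,t^{n-i},\qquad N:=S[t]/\langle P,a_1,\dots,a_n\rangle .
\]
We grade $N$ by $\deg x_b=1$ and $\deg t=m$. Since $ta_b\equiv u_ba_b$ modulo $P$, the $S$-module $N$ has generators $t^{n-1},\dots,t,1$ and relations $a_1,\dots,a_n$. Writing $y_i=\langle t^{n-i}\rangle$, we obtain
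\begin{equation}
\label{J}
J:=\Sym_S(N)=S[y_1,\dots,y_n]\Big/\Big\langle\,\sum_{i}y_i\frac{\partial f_i}{\partial x_b}\,:\,1\le b\le n\Big\rangle .
\end{equation}
Over $R$ we have $P(t)=t^n$ and $a_b(t)=\sum_ix_b^{mi-1}t^{n-i}$. Writing $z_i=[t^{n-i}]$, we therefore also have
\begin{equation}
\label{L}
\LL_n=\AAA_R(N\otimes_SR).
\end{equation}

\begin{lemma}
\label{regular}
The $n$ relations in \eqref{J} form a regular sequence in $S[y_1,\dots,y_n]$.
\end{lemma}

\begin{proof}
For a point $x$ over the algebraic closure of $\FF$, let $\nu(x)$ be the number of distinct values among those $u_b$ for which $x_b^{m-1}\ne0$. The polynomials $P(t)/(t-u)$, for distinct roots $u$ of $P$, are linearly independent. Hence the Jacobian matrix has rank $\nu(x)$ at $x$. The locus $\nu(x)=k$ has dimension at most $k$, and over each of its points the relations cut out a linear space of dimension $n-k$. So the zero locus has codimension $n$.
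\end{proof}

The rings $R_{n,k}$ enter through the exterior powers of $N$. For the rest of the paper we write
\[
d:=n-k .
\]
Let $g(t)$ be as before, let $c(t)=t^k+c_1t^{k-1}+\cdots+c_k$ also have indeterminate coefficients, and define
\[
E_{n,k}:=\frac{S[g_1,\dots,g_d,c_1,\dots,c_k]}{\big\langle\text{coefficients of }g(t)c(t)-P(t),\ \ x_b^{m-1}c(u_b)\ (1\le b\le n)\big\rangle}.
\]
The variables $g_i$ and $c_i$ have degree $mi$ and are fixed by $W$. For $m=1$, a torus-equivariant form of this ring appears in the study of the equivariant cohomology of $X_{n,k}$ \cite{CMR}. Put
\[
\overline E_{n,k}:=E_{n,k}/\langle f_1,\dots,f_n\rangle .
\]

\begin{proposition}
\label{two-reductions}
Let $0\le k\le n$.

1. There is a $W$-equivariant isomorphism of graded $S$-modules $\wedge^dN\cong E_{n,k}$ which sends $1\wedge t\wedge\cdots\wedge t^{d-1}$ to $1$.

2. The sequences $c_1,\dots,c_k$ and $f_1,\dots,f_k$ are both regular on $E_{n,k}$. The quotients are $R_{n,k}$ and $\overline E_{n,k}$, respectively.

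3. As graded $W$-modules, $\overline E_{n,k}\cong R_{n,k}$.
\end{proposition}

\begin{proof}
1. We compute the ring $B_d$ of Lemma~\ref{divisor}. Requiring the remainder of $P$ to vanish amounts to writing $P=gc$. Since $P(u_b)=0$, we then have
\[
a_b(t)=x_b^{m-1}g(t)\frac{c(t)-c(u_b)}{t-u_b}+x_b^{m-1}c(u_b)\frac{g(t)-g(u_b)}{t-u_b}.
\]
If $d\ge1$, the last fraction is monic of degree $d-1$. So the coefficients of the remainder of $a_b$ generate the ideal $\langle x_b^{m-1}c(u_b)\rangle$. If $d=0$, then $c=P$ and these relations are vacuous. Thus $B_d=E_{n,k}$.

2. Setting $c(t)=t^k$ gives $g_i=f_i$ for $i\le d$, along with the relations $f_{d+1}=\cdots=f_n=0$ and $x_b^{mk+m-1}=0$. The first quotient is therefore $R_{n,k}$.

Next let $p_a=u_1^a+\cdots+u_n^a$. For $a\ge1$, the identity
\[
p_{a+k}+c_1p_{a+k-1}+\cdots+c_kp_a=\sum_bu_b^a\,c(u_b)=0
\]
holds in $E_{n,k}$. So every $p_a$ with $a\ge1$ lies in $\langle p_1,\dots,p_k\rangle$. Since $n!\ne0$, Newton's identities give $\langle f_1,\dots,f_n\rangle=\langle f_1,\dots,f_k\rangle$ in $E_{n,k}$. The second quotient is therefore $\overline E_{n,k}$. Both quotients are finite-dimensional, because $E_{n,k}$ is finite over $S$ by Item 1.

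It now suffices to show that $E_{n,k}$, if nonzero, has depth at least $k$. In that case it is Cohen--Macaulay of dimension $k$, and both sequences are systems of parameters. By Lemma~\ref{regular}, the strand of the Koszul complex of \eqref{J} in degree $d$ is a free resolution of $\Sym^dN$ over $S$, of length at most $d$. By Corollary~\ref{consequences}, the module $\wedge^dN$ is a direct summand of $\Sym^dN$. So it has projective dimension at most $d$, and depth at least $n-d=k$.

3. Each sequence in Item 2 consists of $W$-invariants of degrees $m,2m,\dots,km$. Both quotients therefore have the class $[E_{n,k}]\prod_{i=1}^k(1-q^{mi})$ in the graded Grothendieck group of $W$. Since $|W|\neq0$ in $\FF$, they are isomorphic.
\end{proof}

\begin{theorem}
\label{structure}
As a graded $W$-module,
\[
\LL_n\cong\bigoplus_{k=0}^nR_{n,k}\,\omega_k\otimes\FF[y_{k+1},\dots,y_n]\otimes\wedge\{\tau_{k+1},\dots,\tau_n\}.
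\]
Here $W$ acts only on $R_{n,k}$, and the degrees are $|x_b|=-2$, $|\omega_k|=-d-md(d-1)$, $|y_i|=2mi-2$, and $|\tau_i|=2mi-1$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{splitting} to \eqref{L}, with $B=R$. By Proposition~\ref{two-reductions},
\[
\wedge^d_R(N\otimes_SR)\cong\overline E_{n,k}\cong R_{n,k},
\]
and $\omega_k:=z_{k+1}\cdots z_n$ corresponds to $\pm1$. The elements $\langle1\rangle,\dots,\langle t^{d-1}\rangle$ are $y_n,\dots,y_{k+1}$. Finally, $\tau_i$ stands for the operator $D_{n-i}$. This operator sends $z_j$ to $y_{i+j-n}$, or to $0$ if $i+j\le n$, so it has degree $2mi-1$.
\end{proof}

The splitting also determines the Hilbert series of $R_{n,k}$, which over $\QQ$ was found in \cite{HRS,CR}. We include the calculation because we need the answer to be independent of $\FF$. Write $[a]_q=1+q+\cdots+q^{a-1}$, let $h_d$ be the complete homogeneous symmetric polynomial, and set
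\[
\Gamma_{n,k}(q):=[m]_q[2m]_q\cdots[km]_q\cdot h_{n-k}\big([m-1]_q,[2m-1]_q,\dots,[km+m-1]_q\big).
\]
For $m=1$ this is $[k]!_q\,\Stir_q(n,k)$.

\begin{corollary}
\label{hilbert}
We have $\Hilb(R_{n,k};q)=q^{\ell-d-m\binom d2}\,\Gamma_{n,k}(q^{-1})$.
\end{corollary}

\begin{proof}
We compute the Hilbert series of $J$ in two ways, with $\sigma$ marking the symmetric degree. Lemma~\ref{regular} gives the left side of the following identity. Corollary~\ref{consequences} and Proposition~\ref{two-reductions} give the right side:
\[
\frac{(1-\sigma q^{mn-1})^n}{(1-q)^n\prod_{i=0}^{n-1}(1-\sigma q^{mi})}=\sum_{k=0}^n\frac{\sigma^dq^{md(d-1)}\,\Hilb(R_{n,k};q)}{\prod_{i=1}^k(1-q^{mi})\prod_{i=0}^{d-1}(1-\sigma q^{mi})}.
\]
Put $Q=q^{-1}$ and $Z=(1-\sigma^{-1}Q^{mn-1})/(1-Q)$. Then
\[
\frac{1-\sigma q^{mn-1}}{1-q}=\sigma q^{mn-2}Z,\qquad\frac{1-\sigma q^{m(n-i)}}{1-q^{mi}}=\sigma q^{m(n-i)-1}\,\frac{Z-[mi-1]_Q}{[mi]_Q}.
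\]
After multiplication by $\prod_{i=0}^{n-1}(1-\sigma q^{mi})$, the identity becomes
\[
Z^n=\sum_{k=0}^nq^{-\ell+d+m\binom d2}\,\Hilb(R_{n,k};q)\prod_{i=1}^k\frac{Z-[mi-1]_Q}{[mi]_Q}.
\]
Now compare with Newton's expansion $Z^n=\sum_kh_{n-k}(v_1,\dots,v_{k+1})\prod_{i=1}^k(Z-v_i)$.
\end{proof}

\section{Line configurations and free loop spaces}
\label{Loops}

We now pass from $\LL_n$ to topology. The link is the differential graded algebra
\[
C:=R[y_1,\dots,y_n]\otimes\wedge\{\partial_1,\dots,\partial_n\},\qquad\partial_b\longmapsto\sum_{i=1}^ny_i\frac{\partial f_i}{\partial x_b}.
\]
Let $C^{i,j}$ be its part of degree $i$ in the $\partial$'s and degree $j$ in the $y$'s. We also grade $C$ by $|x_b|=-2$, $|y_i|=2mi-2$, and $|\partial_b|=1$. The group $W$ acts on the $\partial_b$ as on the $x_b$.

\begin{theorem}
\label{koszul}
There is an isomorphism of $R$-algebras $\LL_n\cong H(C)$ which preserves the bidegree, the degree $|\cdot|$, and the action of $W$.
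\end{theorem}

\begin{proof}
Let $\widetilde C=S[y_1,\dots,y_n]\otimes\wedge\{\partial_1,\dots,\partial_n,\xi_1,\dots,\xi_n\}$. Its differential acts on $\partial_b$ as above and sends $\xi_i$ to $f_i$, where $|\xi_i|=1-2mi$. The $f_i$ form a regular sequence, and so do the images of the $\partial_b$ by Lemma~\ref{regular}. We therefore have quasi-isomorphisms of algebras
\[
C\longleftarrow\widetilde C\longrightarrow K:=J\otimes\wedge\{\xi_1,\dots,\xi_n\}.
\]
They identify $H^{i,j}(C)$ with the $i$-th Koszul homology of $f_1,\dots,f_n$ on $\Sym^{i+j}N$.

We first count dimensions. By Corollary~\ref{consequences} and Proposition~\ref{two-reductions}, the $S$-module $J$ is the direct sum of the modules $E_{n,k}\otimes\FF[y_{k+1},\dots,y_n]$, with $E_{n,k}$ in symmetric degree $d$. The sequence $f_1,\dots,f_k$ is regular on $E_{n,k}$, and the remaining $f_i$ act by zero on the quotient. The Koszul homology of $E_{n,k}$ is thus $\overline E_{n,k}\otimes\wedge\{\xi_{k+1},\dots,\xi_n\}$. Hence
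\begin{equation}
\label{count}
\sum_{i,j}\dim H^{i,j}(C)\,\alpha^i\beta^j=\sum_{k=0}^n\dim\overline E_{n,k}\cdot\Big(\frac{\alpha+\beta}{1-\beta}\Big)^{d}.
\end{equation}
By Theorem~\ref{splitting}, the right side is also the bigraded Hilbert series of $\LL_n$. So it is enough to construct an injective homomorphism $\LL_n\to H(K)$.

Define a homomorphism of $S$-algebras $\phi:\AAA_S(N)\to K$ by
\[
\phi\langle a\rangle=\langle a\rangle,\qquad\phi[a]=\sum_{i=1}^ni\,\langle t^{n-i}a\rangle\,\xi_i\qquad(a\in N).
\]
The element $\phi[a]$ is a cycle, because
\[
\sum_{i=1}^ni\,f_i\,t^{n-i}=nP(t)-tP'(t)=-\sum_{b=1}^nx_b\,a_b(t)
\]
vanishes in $N$. The $f_i$ act by zero on $H(K)$, so $\phi$ induces a homomorphism $\overline\phi:\LL_n\to H(K)$. It is $W$-equivariant and preserves all the gradings. It has two further properties.
\begin{itemize}
\item In exterior degree zero, $\overline\phi$ is the identity map of $J/\langle f_1,\dots,f_n\rangle$.
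\item The contraction $\partial/\partial\xi_i$ anticommutes with the differential of $K$, so it acts on $H(K)$. Checking on generators shows that
\[
\frac{\partial}{\partial\xi_i}\circ\overline\phi=i\cdot\overline\phi\circ D_{n-i}\qquad(1\le i\le n).
\]
\end{itemize}
Suppose $\Phi\in\LL_n$ has exterior degree $i$ and $\overline\phi(\Phi)=0$. Let $M\subseteq\{0,\dots,n-1\}$ have size $i$. The second property and $n!\ne0$ give $\overline\phi(D_M\Phi)=0$. The first property then gives $D_M\Phi=0$. Since $M$ was arbitrary, Corollary~\ref{consequences} shows that $\Phi=0$.
\end{proof}

We use two known results to interpret Theorem~\ref{koszul}.
\begin{itemize}
\item (Buchweitz--Roberts \cite{BuR}) For a complete intersection $R=S/\langle f_1,\dots,f_n\rangle$, the Hochschild cohomology $HH^\bullet(R)$ is the cohomology of $C$, with $C^{i,j}$ in Hochschild degree $i+2j$. The cup product is induced by the Clifford algebra structure on $C$ over $R[y_1,\dots,y_n]$ attached to the Hessian of $\sum_iy_if_i$. In particular, it agrees with the exterior product up to terms of smaller degree in the $\partial$'s.
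\item (F\'elix--Thomas \cite{FT}) For a simply connected closed manifold $F$, the ring $\HH_\bullet(LF;\QQ)$ is isomorphic to the Hochschild cohomology of the rational cochain algebra of $F$. Homological degree corresponds to the negative of total cohomological degree.
\end{itemize}

\begin{theorem}
\label{main}
We have $HH^\bullet(R)\cong\LL_n$ as $\FF$-algebras. For $\FF=\QQ$, there is an isomorphism of graded rings
\[
\HH_\bullet(LF;\QQ)\cong\LL_n .
\]
\end{theorem}

\begin{proof}
Theorem~\ref{koszul} identifies both $H^{1,0}(C)$ and $H^{0,1}(C)$ with the $R$-module $N\otimes_SR$. Since $HH^\bullet(R)$ is graded-commutative and $2\ne0$, these identifications extend to a homomorphism of $R$-algebras $\LL_n\to HH^\bullet(R)$. By the first result above, this homomorphism is triangular with respect to exterior degree, and its leading part is the isomorphism of Theorem~\ref{koszul}. So it is an isomorphism.

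The flag variety is simply connected. It is formal, because its Sullivan model $S\otimes\wedge\{\xi_1,\dots,\xi_n\}$ maps quasi-isomorphically onto $R$. Its rational cochain algebra may therefore be replaced by $R$, with each $x_b$ in degree $2$. The total degree on $C$ is then $-|\cdot|$, and the second result applies.
\end{proof}

The $W$-module structure in Theorem~\ref{structure} lets us pass to other homogeneous spaces. Let $H$ be a closed connected subgroup with $T\subseteq H\subseteq G$, and let $W_H\subseteq W$ be its Weyl group. Put
\[
\varepsilon_H:=\sum_{w\in W_H}\det(w)\cdot w .
\]
The spaces $G/H$ include all partial flag varieties of types A, B, and C.

\begin{theorem}
\label{homogeneous}
The Poincar\'e series of $L(G/H)$ with rational coefficients is
\[
\sum_{k=0}^ns^{2\ell-d-md(d-1)}\,\Hilb(\varepsilon_HR_{n,k};s^{-2})\prod_{i=k+1}^n\frac{1+s^{2mi-1}}{1-s^{2mi-2}},
\]
where the term $k=0$ is omitted if $m=1$.
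\end{theorem}

\begin{proof}
Take $\FF=\QQ$. The space $G/H$ is simply connected and has the Sullivan model $S^{W_H}\otimes\wedge\{\xi_1,\dots,\xi_n\}$ with $\xi_i\mapsto f_i$; see \cite[\S15]{FHT}. By Vigu\'e-Poirrier and Sullivan \cite{VS}, the cohomology of $L(G/H)$ is that of
\[
\Omega(S^{W_H})\otimes\wedge\{\xi_1,\dots,\xi_n\}\otimes\QQ[\eta_1,\dots,\eta_n],\qquad\xi_i\mapsto f_i,\quad\eta_i\mapsto-\mathrm{d}f_i .
\]
Here $\Omega$ denotes the algebra of differential forms on a polynomial ring, $\mathrm{d}$ lowers degree by one, and $\eta_i$ has degree $2mi-2$. For $G=SU(n)$ we have included the generators $f_1,\xi_1,\mathrm{d}f_1,\eta_1$. They split off as an acyclic tensor factor and do not affect cohomology.

Since $W_H$ is a reflection group, Solomon's theorem \cite{So} gives $\Omega(S^{W_H})=\Omega(S)^{W_H}$. Eliminating the $\xi_i$, we find that $H^\bullet(L(G/H);\QQ)$ is the $W_H$-invariant part of the cohomology of
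\begin{equation}
\label{dual-complex}
C^\vee:=R\otimes\wedge\{\mathrm{d}x_1,\dots,\mathrm{d}x_n\}\otimes\QQ[\eta_1,\dots,\eta_n],\qquad\eta_i\mapsto-\mathrm{d}f_i .
\end{equation}
Poincar\'e duality identifies the dual of $R$ with $\det\otimes R$, shifted by $2\ell$. Pair $\partial_b$ with $\mathrm{d}x_b$, and let $y_i$ act as $\partial/\partial\eta_i$. Then, up to the sign of the differential, the multigraded dual of $C^\vee$ is $\det\otimes C$, shifted by $2\ell$. By Theorem~\ref{koszul}, the space $H_i(L(G/H);\QQ)$ is therefore isomorphic to the part of $\varepsilon_H\LL_n$ of degree $i-2\ell$. Now apply Theorem~\ref{structure}.
\end{proof}

The graded $W$-characters of the rings $R_{n,k}$ are known \cite{HRS,CR}, so Theorem~\ref{homogeneous} is explicit. For the variety of partial flags $V_r\subset V_{r+1}\subset\cdots\subset V_n=\CC^n$ with $\dim V_i=i$, the module $\varepsilon_HR_{n,k}$ is the module $\varepsilon_rR_{n,k}$ considered in \cite{RW1}. Its dimension is $1/r!$ times the number of ordered $r$-Stirling partitions of $[n]$ with $k$ blocks. For $H=T$, Corollary~\ref{hilbert} gives the following formula, which is \eqref{poincare-A} when $m=1$.

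\begin{corollary}
\label{betti}
The Poincar\'e series of $LF$ with rational coefficients is
\[
\sum_{k}s^{n-k}\,\Gamma_{n,k}(s^2)\prod_{i=k+1}^n\frac{1+s^{2mi-1}}{1-s^{2mi-2}},
\]
where $k$ runs from $1$ to $n$ if $m=1$, and from $0$ to $n$ if $m=2$.
\end{corollary}

\begin{example}
The first Betti numbers of $L\Fl(n)$ are as follows.
\begin{center}
\begin{tabular}{c|cccccccc}
$n$&$b_0$&$b_1$&$b_2$&$b_3$&$b_4$&$b_5$&$b_6$&$b_7$\\ \hline
2&1&1&1&1&1&1&1&1\\
3&1&2&3&3&3&4&5&5\\
4&1&3&6&9&11&12&14&17
\end{tabular}
\end{center}
The Hochschild grading gives a simpler formula. Put $\alpha=s$ and $\beta=s^2$ in \eqref{count}, and use the identity $\sum_kk!\,\Stir(n,k)\,v^{n-k}=\sum_{w\in S_n}(1+v)^{\mathrm{des}(w)}$. For $m=1$ we obtain the Eulerian sum
\[
\sum_{i\ge0}\dim HH^i(R)\,s^i=\sum_{w\in S_n}\frac1{(1-s)^{\mathrm{des}(w)}} .
\]
\end{example}

Because the algebra was carried out over $\FF$, we also get information about torsion.

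\begin{corollary}
\label{torsion}
If $p>n$ is an odd prime, then $H_\bullet(LF;\ZZ)$ has no $p$-torsion.
\end{corollary}

\begin{proof}
Take $\FF=\FF_p$. The Eilenberg--Moore spectral sequence of $LF$ converges to $H^\bullet(LF;\FF_p)$, and its second page is the Hochschild homology of $R=H^\bullet(F;\FF_p)$; see \cite{Sm}. Since $R$ satisfies Poincar\'e duality, this page is dual to $HH^\bullet(R)$, shifted by $2\ell$. By Theorem~\ref{main}, Theorem~\ref{structure}, and Corollary~\ref{hilbert}, its Hilbert series is the series of Corollary~\ref{betti}. Hence $\dim H^i(LF;\FF_p)\le\dim H^i(LF;\QQ)$ for all $i$. The integral homology groups are finitely generated, so the Universal Coefficient Theorem finishes the proof.
\end{proof}

We can now locate superspace inside the free loop space. By Solomon's theorem, the superspace coinvariant ring of $W$ is
\[
SR_W=R\otimes\wedge\{\mathrm{d}x_1,\dots,\mathrm{d}x_n\}\,/\,\langle\mathrm{d}f_1,\dots,\mathrm{d}f_n\rangle .
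\]
This is the part of the cohomology of \eqref{dual-complex} of degree zero in the $\eta_i$. In other words, $SR_W$ is the subring of $H^\bullet(LF;\QQ)$ generated by the classes $x_b$ and $\mathrm{d}x_b$. By Theorem~\ref{koszul}, its part of fermionic degree $n-k$ is dual to $\det\otimes\overline E_{n,k}$. It is therefore isomorphic to $\det\otimes R_{n,k}$ with the grading reversed.

This last statement is not new. For $m=1$ it is the theorem of Murai, Rhoades, and Wilson \cite{MRW}, and for $m=2$ the graded character was found in \cite{BCJLR}. Proposition~\ref{two-reductions} supplies a reason for it. The cohomology of $X_{n,k}$ and the dual of a fermionic piece of $SR_n$ are, up to the sign twist, quotients of one Cohen--Macaulay ring by two systems of parameters of the same degrees.

Two cases lie outside our results. The first is type D and the exceptional types. Our argument depends on the cokernel $N$ of the Jacobian matrix being a quotient of $S[t]$, and we have no substitute for Theorem~\ref{splitting} without this property. The second is torsion at small primes, which already occurs for $LS^2$. In type A, Theorem~\ref{splitting} and Lemma~\ref{regular} hold over $\ZZ$. The integral Hochschild cohomology of $H^\bullet(\Fl(n);\ZZ)$ is therefore a direct sum of copies of the Koszul homologies of $f_1,\dots,f_n$ on the integral forms of $E_{n,1},\dots,E_{n,n}$. It would be interesting to know whether $H_\bullet(L\Fl(n);\ZZ)$ splits in the same way.

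\end{document}
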